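\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\dext}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}

\title[A trace proof of the decomposition theorem]{A trace proof of the decomposition theorem for elliptic structures on compact Lie groups and applications}
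\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Drei and Jahnke that decomposes a left-invariant elliptic structure of minimal rank on a compact Lie group into a toral part and a sum of positive root spaces. Besides the root space decomposition, it uses only the trace of a block triangular matrix, and it works in every rank. We then show that the harmonic forms of any left-invariant elliptic structure are left-invariant. This recovers their reduction of the cohomology to a maximal torus.
\end{abstract}

\maketitle

\section{Introduction}

An involutive structure encodes a system of complex vector fields, and the cohomology of its differential complex measures the obstructions to solving that system \cite{BCH}. For left-invariant structures on a Lie group, one would like to describe both the structure and its cohomology in terms of the Lie algebra.

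Throughout, $G$ is a compact connected Lie group with Lie algebra $\fg$. A left-invariant involutive structure on $G$ is given by a complex subalgebra $\fv\subset\fg_\C$, and it is \emph{elliptic} if $\fv+\overline\fv=\fg_\C$. When $\dim G=2k+1$, ellipticity forces $\dim_\C\fv\geq k+1$, and $\fv$ has \emph{minimal rank} if equality holds. Let $H^q(G,\fv)$ be the cohomology of the associated complex $\dext'$, recalled in Section~\ref{sec:prelim}. The left-invariant forms make up the Chevalley--Eilenberg complex of $\fv$, so there is a natural map
\begin{equation}\label{eq:map}
  H^q(\fv)\longrightarrow H^q(G,\fv).
\end{equation}
Among elliptic structures, \eqref{eq:map} is known to be bijective in the following cases:
\begin{itemize}
  \item $\fv=\fg_\C$ \cite{CE};
  \item $\fv$ is a complex structure \cite{Pittie};
  \item $\fv$ integrates to a closed subgroup of the complexification of $G$ \cite{J19,J26};
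  \item $\fv$ has minimal rank or, more generally, has the form \eqref{eq:Ttype} below \cite{DJ}.
\end{itemize}

The last case rests on the following theorem of Drei and Jahnke \cite[Theorem 1.1]{DJ}. Our main purpose is to give an elementary proof of it.

\begin{thm}\label{thm:dec}
Suppose that $\dim G=2k+1$ and that $\fv\subset\fg_\C$ is an elliptic subalgebra of dimension $k+1$. Then there are a maximal abelian subalgebra $\ft\subset\fg$ and a system of positive roots $\Delta_+$ of $\ft_\C$ such that
\begin{equation}\label{eq:Ttype}
  \fv=\fe\oplus\fb_\ft,\qquad \fe=\fv\cap\ft_\C,\qquad
  \fb_\ft=\bigoplus_{\alpha\in\Delta_+}\fg_\alpha ,
\end{equation}
and $\fe$ is elliptic of minimal rank in $\ft_\C$.
\end{thm}

The proof in \cite{DJ} extracts a CR subalgebra from $\fv$, applies the classification of Charbonnel and Khalgui \cite{CK}, and excludes one of its two types by a computation. The theorem can also be reached through the theory of compact homogeneous complex manifolds of Wang \cite{Wang} and Tits \cite{Tits}. Tits's method is to let the complexified group act on a Grassmannian and apply Borel's fixed point theorem. The closest result of this kind is due to Ni and Wallach \cite[Theorems 1.1--1.3]{NW}. They classify the invariant complex structures on $\fg/\mathfrak h$ for all subalgebras $\mathfrak h$, and the choice $\mathfrak h=\fv\cap\fg$ yields Theorem~\ref{thm:dec}, as well as the analogous decomposition in any rank. Their argument uses the complexified group, the conjugacy of maximal compact subgroups, and the Levi and Iwasawa decompositions.

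The proof below uses none of these tools and stays inside $\fg_\C$. Let $P$ be the orthogonal projection onto $\fv$, and let $\xi$ be the vector representing the linear form $Y\mapsto\tr(P\ad Y)$. A computation with a $2\times2$ block matrix shows that every maximal abelian subalgebra containing $i\xi$ normalizes $\fv$, and that the roots occurring in $\fv$ are those with $\alpha(\xi)\geq0$.

The ingredients are classical. Up to a constant factor, the linear form is the one introduced by Koszul \cite{Koszul}, and $\xi$ is the \emph{Koszul vector} (see, e.g., \cite{Lauret}). Hano and Kobayashi \cite{HK} used the associated Hermitian form to fiber homogeneous complex manifolds. The block computation is the familiar one showing that an invariant subspace of a normal matrix is reducing. What we contribute is the observation that, together, they produce the torus and the positive roots directly.

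We also give a short proof of the cohomological application \cite[Theorem 1.3]{DJ}.

\begin{thm}\label{thm:torus}
Let $\fv$ be an elliptic subalgebra of the form \eqref{eq:Ttype}, of any rank, and let $\T=\exp\ft$. Then, for every $q$, the map \eqref{eq:map} is bijective, and restriction to $\T$ gives isomorphisms
\[
  H^q(G,\fv)\cong H^q(\T,\fe)\cong\Wedge^q\fe^*.
\]
\end{thm}

Combining the two theorems, we obtain the following.

\begin{cor}
If $\dim G$ is odd, $\operatorname{rank}\fg=2r+1$, and $\fv$ is elliptic of minimal rank, then \eqref{eq:map} is bijective, $H^q(G,\fv)\cong H^q(\T,\fe)$, and $\dim H^q(G,\fv)=\binom{r+1}{q}$.
\end{cor}

In \cite{DJ}, Theorem~\ref{thm:torus} is obtained from local trivializations of $G\to G/\T$, a Leray--Hirsch argument, a vanishing theorem on $G/\T$, and Fourier series. A related CR result is proved in \cite{JJNW} by Fourier analysis on $G$. We apply the Casimir operator to harmonic forms instead. This idea goes back to Kostant \cite{Kostant}, and we use it in the soft form given by the lemmas of Wigner and Casselman--Osborne \cite{CO,Milicic}. The argument needs no assumption on the rank and no closedness assumption, so it proves a statement that we have not found in the literature in this generality.

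\begin{thm}\label{thm:all}
The map \eqref{eq:map} is bijective for every elliptic subalgebra $\fv\subset\fg_\C$ and every $q$.
\end{thm}

Section~\ref{sec:prelim} fixes the notation and states the textbook facts that we use. Section~\ref{sec:dec} contains the proof of Theorem~\ref{thm:dec}, which needs only Subsection~\ref{sub:roots}. Theorem~\ref{thm:all} is proved in Section~\ref{sec:coh}, and Theorem~\ref{thm:torus} in Section~\ref{sec:torus}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Roots}\label{sub:roots}
Fix an $\operatorname{Ad}$-invariant inner product on $\fg$ and extend it to a Hermitian product $\langle\cdot,\cdot\rangle$ on $\fg_\C$, linear in the first variable. Then
\begin{equation}\label{eq:adjoint}
  (\ad Y)^*=-\ad\overline Y,\qquad Y\in\fg_\C .
\end{equation}
A maximal abelian subalgebra $\ft\subset\fg$ gives the orthogonal decomposition $\fg_\C=\ft_\C\oplus\bigoplus_{\alpha\in\Delta}\fg_\alpha$ \cite[Chapter IV]{Knapp}. The roots are real on $i\ft$, each $\fg_\alpha$ is a line, and $\overline{\fg_\alpha}=\fg_{-\alpha}$. A \emph{system of positive roots} is a set $\{\alpha\in\Delta:\alpha(\eta)>0\}$, where $\eta\in i\ft$ is annihilated by no root. This is equivalent to the definition used in \cite{DJ}; see \cite[Chapter VI, \S1.7]{Bourbaki}.

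Suppose that $\fv$ is elliptic and $[\ft,\fv]\subset\fv$. Then $\fv$ is the sum of its intersections with the weight spaces of $\ft$, that is,
\begin{equation}\label{eq:weights}
  \fv=\fe\oplus\bigoplus_{\alpha\in S}\fg_\alpha,\qquad \fe=\fv\cap\ft_\C,
\end{equation}
for some $S\subset\Delta$. Reading $\fv+\overline\fv=\fg_\C$ in each weight space gives
\begin{equation}\label{eq:ell}
  \fe+\overline\fe=\ft_\C,\qquad S\cup(-S)=\Delta .
\end{equation}

\subsection{The differential complex}
We let $\fg_\C$, and hence its enveloping algebra $U$, act on $\mathscr C^\infty(G)$ by left-invariant differential operators. The complex associated with a subalgebra $\fv$ is $C^q(\fv)=\Hom(\Wedge^q\fv,\mathscr C^\infty(G))$, with differential
\begin{align*}
  \dext'u(Z_0,\dots,Z_q)={}&\sum_j(-1)^jZ_j\,u(Z_0,\dots,\widehat Z_j,\dots,Z_q)\\
  &+\sum_{j<l}(-1)^{j+l}u([Z_j,Z_l],Z_0,\dots,\widehat Z_j,\dots,\widehat Z_l,\dots,Z_q).
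\end{align*}
Its cohomology is $H^q(G,\fv)$. The left-invariant forms are those with constant coefficients, and we identify them with $\Wedge^q\fv^*$. If $[Y,\fv]\subset\fv$, the Lie derivative
\[
  \mathcal L_Yu(Z_1,\dots,Z_q)=Y\,u(Z_1,\dots,Z_q)-\sum_ju(Z_1,\dots,[Y,Z_j],\dots,Z_q)
\]
commutes with $\dext'$. If $Y\in\fv$, we have Cartan's formula $\mathcal L_Y=\dext'\iota_Y+\iota_Y\dext'$.

The product $\langle\cdot,\cdot\rangle$ and the Haar measure define an $L^2$ product on $C^q(\fv)$. Let $\mathcal H^q$ be the space of \emph{harmonic} forms, those killed by $\dext'$ and by its formal adjoint. An exact harmonic form is orthogonal to itself, and so it vanishes. If $\fv$ is elliptic, a nonzero real covector has nonzero restriction to $\fv$, so the complex is elliptic. The Hodge theorem \cite[Chapter IV, \S5]{Wells} then says that \emph{every class in $H^q(G,\fv)$ has a unique representative in $\mathcal H^q$}.

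\subsection{The standard resolution}\label{sub:res}
We use two facts from homological algebra \cite[\S\S2.2, 7.3, 7.7]{Weibel}.
\begin{enumerate}
  \item For a subalgebra $\fp\subset\fg_\C$, the modules $K_q=U\otimes_\C\Wedge^q\fp$ with the Chevalley--Eilenberg boundary form a free resolution of the left $U$-module $U/U\fp$, and $\Hom_U(K_\bullet,\mathscr C^\infty(G))=C^\bullet(\fp)$. This is the standard resolution of the trivial $\fp$-module, tensored over $U(\fp)$ with $U$. It stays exact because $U$ is free over $U(\fp)$.
  \item An endomorphism of a free resolution that induces zero on the resolved module is null-homotopic.
\end{enumerate}

\section{Decomposition of elliptic structures}\label{sec:dec}

Let $\fv$ be an elliptic subalgebra and let $P\colon\fg_\C\to\fv$ be the orthogonal projection. Define a linear form $\kappa$ and a vector $\xi\in\fg_\C$ by
\[
  \kappa(Y)=\tr(P\ad Y)=\langle Y,\xi\rangle,\qquad Y\in\fg_\C .
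\]
Thus $\kappa(Y)$ is the trace of the upper left block of $\ad Y$ with respect to $\fg_\C=\fv\oplus\fv^\perp$. This block is skew-Hermitian when $Y\in\fg$, so $\kappa(\fg)\subset i\R$ and $\xi\in i\fg$. By \eqref{eq:adjoint},
\begin{equation}\label{eq:kappa}
  \kappa([\overline Y,Z])=\langle Z,[\xi,Y]\rangle,\qquad Y,Z\in\fg_\C .
\end{equation}

\begin{lem}\label{lem:trace}
If $Z\in\fv$, then $\kappa([\overline Z,Z])\geq0$, with equality if and only if $[\overline Z,\fv]\subset\fv$.
\end{lem}

\begin{proof}
Since $\ad Z$ preserves $\fv$, we can write, using \eqref{eq:adjoint},
\[
  \ad Z=\begin{pmatrix}A&B\\0&D\end{pmatrix},\qquad
  \ad\overline Z=-\begin{pmatrix}A^*&0\\B^*&D^*\end{pmatrix}.
\]
The upper left block of $[\ad\overline Z,\ad Z]$ is $AA^*+BB^*-A^*A$, so $\kappa([\overline Z,Z])=\tr BB^*\geq0$. Equality means that $B^*=0$, that is, that $\ad\overline Z$ preserves $\fv$.
\end{proof}

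\begin{prp}\label{prp:dec}
Let $\ft\subset\fg$ be a maximal abelian subalgebra containing $i\xi$. Then $[\ft,\fv]\subset\fv$, and \eqref{eq:weights} holds with $S=\{\alpha\in\Delta:\alpha(\xi)\geq0\}$.
\end{prp}

\begin{proof}
Let $T\in\ft$. By ellipticity, $T=Z_1+\overline{Z_2}$ with $Z_1,Z_2\in\fv$. As $T$ is real, $T=Z+\overline Z$ with $Z=(Z_1+Z_2)/2\in\fv$. By \eqref{eq:kappa},
\[
  \kappa([\overline Z,Z])=\kappa([T,Z])=\langle Z,[\xi,T]\rangle=0 .
\]
Lemma~\ref{lem:trace} shows that $\overline Z$ normalizes $\fv$, and hence so does $T$. Therefore \eqref{eq:weights} and \eqref{eq:ell} hold for some $S\subset\Delta$.

Let $\alpha\in S$ and let $L\in\fg_\alpha$ be a unit vector. By \eqref{eq:kappa} and Lemma~\ref{lem:trace},
\[
  \alpha(\xi)=\kappa([\overline L,L])\geq0 .
\]
If $\alpha(\xi)=0$, then $\overline L$ normalizes $\fv$. Since $\fe+\overline\fe=\ft_\C$ and $\alpha(\overline W)=-\overline{\alpha(W)}$, there is $W\in\fe$ with $\alpha(W)\neq0$. Then $\alpha(W)\overline L=[\overline L,W]\in\fv$, so $-\alpha\in S$ as well. Because $S\cup(-S)=\Delta$, these two facts give $S=\{\alpha:\alpha(\xi)\geq0\}$.
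\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Take $\ft$ as in Proposition~\ref{prp:dec}. Then
\[
  \fv\cap\overline\fv=(\fe\cap\overline\fe)\oplus\bigoplus_{\alpha(\xi)=0}\fg_\alpha .
\]
The left side has dimension $2(k+1)-(2k+1)=1$, while the roots vanishing on $\xi$ come in pairs $\pm\alpha$. Hence no root vanishes on $\xi$, so $\Delta_+=S$ is a system of positive roots, and $\dim(\fe\cap\overline\fe)=1$. Together with $\fe+\overline\fe=\ft_\C$, this gives $2\dim_\C\fe=\dim\ft+1$. So $\fe$ is elliptic of minimal rank in $\ft_\C$.
\end{proof}

\begin{rmk}
In Theorem~\ref{thm:dec}, the subalgebra $\ft$ is the centralizer of $i\xi$ in $\fg$. Moreover, $\fv$ is solvable, since it lies in $\ft_\C\oplus\fb_\ft$. The same count with $\fv\cap\overline\fv=0$ gives Pittie's decomposition of left-invariant complex structures \cite{Pittie}.
\end{rmk}

\section{The cohomology of elliptic structures}\label{sec:coh}

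In this section, $\fv$ is an elliptic subalgebra and $\ft$ is any maximal abelian subalgebra of $\fg$ with $[\ft,\fv]\subset\fv$. One exists by Proposition~\ref{prp:dec}.

Let $X_1,\dots,X_N$ be an orthonormal basis of $\fg$. The Casimir element $\Omega=\sum_jX_j^2$ is central in $U$, so its action on the coefficients of forms commutes with $\dext'$. The next lemma is a special case of the Casselman--Osborne lemma in the present setting, and we include its proof.

\begin{lem}\label{lem:casimir}
If $u\in C^q(\fv)$ is closed and $\mathcal L_Tu=0$ for all $T\in\ft_\C$, then $\Omega u$ is exact. (For $q=0$, this means $\Omega u=0$.)
\end{lem}

\begin{proof}
Consider the subalgebra $\fp=\fv+\ft_\C$. We first check that $\Omega\in U\fp$. We have $\Omega=\sum_j\overline{Y_j}Y_j$ for every orthonormal basis $\{Y_j\}$ of $\fg_\C$. Taking an orthonormal basis $\{T_j\}$ of $\ft$ and unit vectors $L_\alpha\in\fg_\alpha$, we get
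\[
  \Omega=\sum_jT_j^2+\sum_{\alpha\in\Delta}\overline{L_\alpha}L_\alpha .
\]
The terms $T_j^2$ and the terms with $\alpha\in S$ lie in $U\fp$. If $\alpha\notin S$, then $\overline{L_\alpha}\in\fv$ by \eqref{eq:ell}, and $[\overline{L_\alpha},L_\alpha]\in\ft_\C$. Hence $\overline{L_\alpha}L_\alpha=L_\alpha\overline{L_\alpha}+[\overline{L_\alpha},L_\alpha]\in U\fp$ as well.

Being central, $\Omega$ defines by multiplication an endomorphism of the resolution $K_\bullet$ of Subsection~\ref{sub:res}. This endomorphism induces zero on $U/U\fp$, so it is null-homotopic. Applying $\Hom_U(\,\cdot\,,\mathscr C^\infty(G))$, we see that $\Omega$ maps closed forms in $C^q(\fp)$ to exact ones.

Now write $\fp=\fv\oplus\fc$ with $\fc\subset\ft_\C$, and extend $u$ to $\widetilde u\in C^q(\fp)$ by requiring that $\iota_T\widetilde u=0$ for all $T\in\fc$. For such $T$, the map $\ad T$ preserves $\fv$ and kills $\fc$. So $\mathcal L_T\widetilde u$ is the extension of $\mathcal L_Tu=0$, and Cartan's formula gives $\iota_T\dext'\widetilde u=0$. Also, the restriction of $\dext'\widetilde u$ to $\fv$ is $\dext'u=0$. Thus $\widetilde u$ is closed, and $\Omega\widetilde u$ is exact. Restricting to $\fv$ completes the proof.
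\end{proof}

\begin{prp}\label{prp:harmonic}
Every $u\in\mathcal H^q$ is left-invariant and satisfies $\mathcal L_Tu=0$ for all $T\in\ft_\C$.
\end{prp}

\begin{proof}
Real left-invariant vector fields are formally skew-adjoint on $L^2(G)$. Together with \eqref{eq:adjoint}, this gives $\Omega^*=\Omega$ and $\mathcal L_T^*=-\mathcal L_{\overline T}$ for $T\in\ft_\C$. These operators and their adjoints commute with $\dext'$, so they preserve $\mathcal H^q$.

For $T\in\fe$, the form $\mathcal L_Tu=\dext'\iota_Tu$ is harmonic and exact, hence zero. So $\mathcal L_T$ vanishes on $\mathcal H^q$, and therefore so does its adjoint $-\mathcal L_{\overline T}$. Since $\fe+\overline\fe=\ft_\C$, we get $\mathcal L_Tu=0$ for all $T\in\ft_\C$.

By Lemma~\ref{lem:casimir}, the harmonic form $\Omega u$ is exact, hence zero. Letting the $X_j$ act on coefficients, we obtain
\[
  \sum_j\|X_ju\|_{L^2}^2=-(\Omega u,u)_{L^2}=0 .
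\]
As $G$ is connected, the coefficients of $u$ are constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Surjectivity follows from the Hodge theorem and Proposition~\ref{prp:harmonic}. For injectivity we use the usual averaging argument. Since $\int_GZf=0$ for $Z\in\fg_\C$ and $f\in\mathscr C^\infty(G)$, replacing each coefficient of a form by its mean commutes with $\dext'$. Hence a left-invariant exact form has a left-invariant primitive.
\end{proof}

\section{Reduction to the maximal torus}\label{sec:torus}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The map \eqref{eq:map} is bijective by Theorem~\ref{thm:all}. The subalgebra $\ft$ in \eqref{eq:Ttype} normalizes $\fv$, so Proposition~\ref{prp:harmonic} applies to it.

Identify $\Wedge^q\fe^*$ with the left-invariant forms that vanish as soon as one argument lies in $\fb_\ft$. These forms are closed, because $[\fv,\fv]\subset\fb_\ft$. We claim that the resulting map
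\begin{equation}\label{eq:last}
  \Wedge^q\fe^*\longrightarrow H^q(G,\fv)
\end{equation}
is bijective.

The weights of $\ft$ on $\Wedge^q\fv^*$ are the negatives of sums of distinct positive roots, and a nonempty sum of positive roots is nonzero. So the subspace of weight zero is $\Wedge^q\fe^*$. By Proposition~\ref{prp:harmonic} it contains $\mathcal H^q$, and hence \eqref{eq:last} is surjective. If $\varphi\in\Wedge^q\fe^*$ is exact, then $\varphi=\dext'w$ with $w$ left-invariant, by Theorem~\ref{thm:all}. Since $\fe$ is abelian, $\dext'w$ vanishes when all its arguments lie in $\fe$. Hence $\varphi=0$, which proves the claim.

By \eqref{eq:ell}, $\fe$ is an elliptic structure on $\T$. The claim, applied to $(\T,\fe)$ in place of $(G,\fv)$, shows that $\Wedge^q\fe^*\to H^q(\T,\fe)$ is also bijective. Finally, restricting coefficients to $\T$ and arguments to $\fe$ commutes with $\dext'$ and is the identity on $\Wedge^q\fe^*$. It therefore induces an isomorphism $H^q(G,\fv)\cong H^q(\T,\fe)$.
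\end{proof}

\end{document}
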